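# The Rose–Terao–Yuzvinsky theorem for products of forms, one factor at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burity, Ramos, Simis and Tohăneanu determined the minimal free resolution of the gradient ideal of a product of general forms. We give an elementary proof that uses no ideals of minors and no Buchsbaum–Rim complex. One short exact sequence shows that adding a factor of degree $e$ multiplies a generating function of Betti numbers by $u^e(1+s)/(1-stu^e)$. The same argument covers generic hyperplane arrangements and all mixed cases.

## 1. The theorem and earlier proofs

Let $K$ be a field, $R=K[x_1,\dots,x_n]$ with $n\ge2$, and $\mathfrak m=(x_1,\dots,x_n)$. Let $f_1,\dots,f_m$ be forms of degrees $d_i\ge1$. Put
$$F=f_1\cdots f_m,\qquad D=\deg F,\qquad J_F=(\partial F/\partial x_1,\dots,\partial F/\partial x_n).$$

Call the family **transversal** if, at every nonzero point $p\in\overline K^{\,n}$, the differentials $df_i(p)$ of those $f_i$ that vanish at $p$ are linearly independent. General forms and generic hyperplane arrangements are transversal (Section 3).

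Let $r$ be the smaller of $n$ and the number of linear $f_i$. Number the forms so that $f_1,\dots,f_r$ are linear, and put $c=m-r$.

**Theorem.** *Suppose that the family is transversal, that $c\ge1$, and that $D\neq0$ in $K$. Then the minimal graded free resolution of $R/J_F$ has the form*
$$0\to G_n\to\cdots\to G_2\to R(1-D)^n\to R\to R/J_F\to0,$$
*where*
$$\operatorname{rank}G_i=\binom{c+n-1}{c+i-1}\binom{c+i-3}{c-1}.$$
*In particular, $\operatorname{depth}R/J_F=0$. The multiplicity of $R(-w)$ in $G_i$ is the coefficient of $s^{n-2}t^{i-2}u^w$ in*
$$u^{2D-n}\,\frac{(1+s)^{m-1}(1+su)^{n-r}}{\prod_{k=r+1}^m(1-stu^{d_k})}.\tag{1}$$

If all $d_i\ge2$, then $c=m$, and we obtain the main theorem of Burity, Ramos, Simis and Tohăneanu [BRST, Theorem 3.6]. If all $d_i=1$, then $c=m-n$, and we obtain the theorem of Rose–Terao [RT] and Yuzvinsky [Y], with the resolution stated in [BRST, Theorem 2.4].

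**Earlier proofs.** For hyperplanes, Rose and Terao resolve the modules of logarithmic forms by complexes in the style of Lebelt. Further proofs of that case are in [BST] and [BRST].

For higher degrees, [BRST] writes $J_F$ as an ideal generated by certain maximal minors of an $m\times(m+n-1)$ matrix. It computes the height of the ideal of all maximal minors by induction. It then applies a theorem of Andrade and Simis [AS], which rests on the Buchsbaum–Rim complex.

The shortest route I know is that of Kahle, Schenck, Sturmfels and Wiesmann [KSSW, Proposition 3.8 and Section 5], written over $\mathbb C$ for $m>n$. They check the rank of a similar matrix pointwise and invoke the Buchsbaum–Rim exactness theorem. Such a matrix presentation goes back to Ancona; see [An, Theorem 4.3]. Using [KSSW], Dimca and Sticlaru [DS] give the graded resolutions for $n=3$, with linear factors allowed.

In both [BRST] and [KSSW], the exactness and the Betti numbers come from the Buchsbaum–Rim theorem.

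**What is new.** The contribution is the proof, which replaces the determinantal theory by the short exact sequence (3) below. Each step of the induction involves only one form $f$ and its differential $df$. Besides unique factorization and the Nullstellensatz, the proof uses three basic homological facts:

- the long exact sequence of Tor;
- $\operatorname{Tor}^R_n(K,M)$ is, up to a shift, the socle $(0:_M\mathfrak m)$, as one reads off the Koszul complex of the variables;
- if the terms of a resolution are compatibly replaced by resolutions, the total complex is again a resolution.

There is no presentation matrix, no height computation and no appeal to an exactness criterion. Linear and nonlinear factors are handled by the same induction, and the graded shifts come with it.

**Borrowed ideas.** Logarithmic forms in the sense used here are due to Saito [S], and they are also the central object of [RT]. On the level of sheaves, (3) combines the classical residue and restriction sequences [EV, §2]. Passing from local to global surjectivity by a bound on projective dimension is a standard device; compare [PS] and, for hyperplane arrangements, [AD]. The Euler contraction in Step 3 is also standard; compare [OT, Proposition 4.86].

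## 2. Proof of the theorem

Extending the field does not change Betti numbers, so assume $K=\overline K$.

The $f_i$ are pairwise coprime. Indeed, at a nonzero zero of a common factor $g$ of two of them, both differentials would be multiples of $dg$. The forms $f_1,\dots,f_r$ are linearly independent, since otherwise transversality would fail at a nonzero common zero. So we may assume $f_i=x_i$ for $i\le r$.

Let $\Omega=\bigoplus_q\Omega^q$ be the exterior algebra over $R$ on $dx_1,\dots,dx_n$, with the product written as juxtaposition. We call $q$ the *degree*. We also give each $x_j$ and each $dx_j$ *weight* $1$, and shifts $M(-e)$ refer to weight. Contraction with a polynomial vector field $\theta$ is $R$-linear and satisfies
$$\theta(g)\,\xi=\iota_\theta(dg\,\xi)+dg\,\iota_\theta\xi\qquad(g\in R,\ \xi\in\Omega).\tag{2}$$

For $0\le k\le m$, consider the ideal
$$L_k=\{\xi\in\Omega:\ df_i\,\xi\in f_i\Omega\ \text{ for all } i\le k\}.$$
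Its elements are the numerators of the logarithmic forms along $f_1\cdots f_k$. We have $L_0=\Omega$, and $L_k^q=0$ for $q<0$.

### Step 1. Adding one factor

**Lemma 1.** *Let $1\le k\le m$, and write $f=f_k$, $e=d_k$, $A=L_{k-1}$, $B=L_k$. For $0\le q\le n-2$, the sequence*
$$0\to B^{q-1}(-e)\xrightarrow{\ \sigma\ }(A^q\oplus A^{q-1})(-e)\xrightarrow{\ \pi\ }B^q\to0,\tag{3}$$
$$\sigma(\xi)=(-df\,\xi/f,\ \xi),\qquad\pi(\alpha,\beta)=f\alpha+df\,\beta,$$
*is exact, and $\operatorname{pd}_RB^q\le q$.*

*Proof.* For $\xi\in B$, the form $\gamma=df\,\xi/f$ is polynomial. It lies in $A$, because $f\gamma\in A$ and $f$ is coprime to $f_1,\dots,f_{k-1}$. So $\sigma$ is well defined, and it is clearly injective. The map $\pi$ lands in $B$ because $A$ is an ideal and $df\,\pi(\alpha,\beta)=f\,df\,\alpha$. The equation $\pi(\alpha,\beta)=0$ says exactly that $\beta\in B$ and $(\alpha,\beta)=\sigma(\beta)$. It remains to study $C=\operatorname{coker}\pi$.

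*The module $C$ has finite length.* It is killed by $f$, since $f\xi=\pi(\xi,0)$. Suppose that $\theta(f_i)\in(f_i)$ for all $i<k$. Then (2) with $g=f_i$ gives $\iota_\theta A\subset A$, and (2) with $g=f$ gives
$$\theta(f)\,\xi=\pi(\iota_\theta\gamma,\ \iota_\theta\xi)\qquad(\xi\in B^q).$$
So $\theta(f)$ also kills $C$.

Let $p\ne0$ be a zero of $f$. By transversality, the $df_i$ with $f_i(p)=0$ are part of a basis of $\Omega^1$ over the local ring at $p$. Take the member of the dual basis corresponding to $df$, clear its denominators, and multiply it by all the $f_i$ with $f_i(p)\neq0$. This gives a vector field $\theta$ as above with $\theta(f)(p)\ne0$. Hence $C$ is supported at most at the origin.

*The module $C$ is zero.* We use induction on $k+q$, noting that $L_0$ is free. By induction, $A^q\oplus A^{q-1}$ has projective dimension at most $q$, and $B^{q-1}$ is zero or has projective dimension at most $q-1$. Therefore
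$$\operatorname{pd}(\operatorname{im}\pi)\le q\le n-2.$$
Consider the exact sequence
$$\operatorname{Tor}_n(K,B^q)\to\operatorname{Tor}_n(K,C)\to\operatorname{Tor}_{n-1}(K,\operatorname{im}\pi).$$
The right term vanishes by this bound. The left term vanishes because $B^q$ is torsion-free. So $C$ has finite length and zero socle, and therefore $C=0$. Thus $B^q=\operatorname{im}\pi$, which proves both claims. ∎

### Step 2. The effect on Betti numbers

For a finitely generated weight-graded $R$-module $M$, put
$$b(M)=\sum_{j,w}\dim_K\operatorname{Tor}_j(K,M)_w\;t^ju^w.$$

**Lemma 2.** *For $r\le k\le m$,*
$$\sum_q b(L_k^q)\,s^q\equiv u^r(1+s)^r(1+su)^{n-r}\prod_{i=r+1}^k\frac{u^{d_i}(1+s)}{1-stu^{d_i}}\pmod{s^{n-1}}.$$

*Proof.* A form $\sum g_I\,dx_I$ lies in $L_r$ exactly when $x_i\mid g_I$ for all $i\le r$ with $i\notin I$. So $L_r$ is $R$-free on the forms
$$\Big(\prod_{i\le r,\ i\notin I}x_i\Big)dx_I,\qquad I\subset\{1,\dots,n\}.$$
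This proves the case $k=r$. Moreover,
$$df_i\,L_r\subset\mathfrak mL_r\qquad\text{for all } i>r.\tag{4}$$
This is clear if $d_i\ge2$. If $d_i=1$, then $r=n$, and the basis shows that $dx_j\,L_n\subset x_jL_n$ for every $j$.

We now construct, by induction on $k$, an augmented complex $P\to L_k$ of graded right $\Omega$-modules such that:

- each term of $P$ is a direct sum of shifted copies of $L_r$;
- for each $q\le n-2$, the degree $q$ part of $P$ is a minimal $R$-free resolution of $L_k^q$.

For $k=r$, take $P=L_r$. For $k>r$, use the notation of Lemma 1 and suppose that $P\to A$ has been constructed.

On a graded right $\Omega$-module $M$, define $df\,v=(-1)^qv\,df$ for $v\in M^q$. This operator is right $\Omega$-linear, has square zero, and commutes with degree-preserving $\Omega$-linear maps. Hence
$$T_j(M)^q=(M^{q-j}\oplus M^{q-j-1})(-(j+1)e)\qquad(j\ge0),$$
with componentwise $\Omega$-action and differential $T_j(M)\to T_{j-1}(M)$ given by
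$$(\alpha,\beta)\mapsto(-df\,\alpha,\ f\alpha+df\,\beta),$$
is a complex $T(M)$ of graded right $\Omega$-modules. It is functorial in $M$.

For $M=A$, this differential is $\sigma\pi$. Splicing the sequences (3) therefore shows that $T(A)$ resolves $B$ in degrees at most $n-2$. In the same degrees, $T_j(P)$ resolves $T_j(A)$, because $T_j$ just takes two shifted copies. So the total complex of $T(P)$ resolves $B$ in these degrees.

The terms of this total complex are sums of shifted copies of $L_r$. Its differential is built from that of $P$ and from multiplication by $f$ and $\pm df$, so it is minimal by (4). This completes the construction. Counting generators, we see that the series has been multiplied by
$$\sum_{j\ge0}t^j(s^j+s^{j+1})u^{(j+1)e}=\frac{u^e(1+s)}{1-stu^e}.\qquad∎$$

### Step 3. Passing to the gradient ideal

Put $Z^q=\{\xi\in\Omega^q: dF\,\xi=0\}$. Since $dF\equiv(F/f_i)\,df_i\pmod{f_i}$ and the $f_i$ are pairwise coprime, we have
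$$L_m=\{\xi\in\Omega:\ dF\,\xi\in F\Omega\}.$$
So $\xi\mapsto dF\,\xi/F$ is a map $L_m^q\to Z^{q+1}$ with kernel $Z^q$.

Let $E=\sum x_j\,\partial/\partial x_j$, so that $E(F)=DF\ne0$. For $\zeta\in Z^{q+1}$, identity (2) gives $dF\,\iota_E\zeta=DF\zeta$. Thus $\iota_E/D$ is a section of this map. Both maps preserve weight, and so
$$L_m^q\cong Z^q\oplus Z^{q+1}.$$
Since $dF\neq0$, we have $Z^0=0$. Therefore
$$\sum_{q\ge0}b(L_m^q)\,s^q=(1+s)\sum_{q\ge0}b(Z^{q+1})\,s^q.\tag{5}$$

The map $dF:\Omega^{n-1}\to\Omega^n$ is given, up to signs, by the partial derivatives of $F$. Hence their syzygy module is
$$N:=\ker\big(R(1-D)^n\to R\big)\cong Z^{n-1}(n-D).$$
By (5) and Lemma 2, $b(N)$ is the coefficient of $s^{n-2}$ in (1).

Append the minimal resolution of $N$ to $R(1-D)^n\to R$. We check that the result is still minimal. By (1), each minimal generator of $N$ has weight $2D-n+j$ for some $j\ge\max(0,\,n-m-1)$. If $D>m$, this weight is at least $2D-m-1\ge D$. If $D=m$, then $c\ge1$ forces $D>n$, and the weight is again at least $D$. So $N\subset\mathfrak mR(1-D)^n$. In both cases $D\ge2$, so $J_F\subset\mathfrak m$ as well.

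Finally, at $u=1$ the series (1) becomes $(1+s)^{c+n-1}(1-st)^{-c}$. Its coefficient of $s^{n-2}t^{i-2}$ is
$$\binom{c+n-1}{n-i}\binom{c+i-3}{c-1}.$$
This is the stated rank. It is positive for $2\le i\le n$ and zero for $i>n$. In particular $\operatorname{Tor}_n(K,R/J_F)\ne0$, so $R/J_F$ has a nonzero socle and hence depth zero. The theorem is proved. ∎

For example, for two transversal conics in the plane, the coefficient of $s$ in (1) is $u^5+3u^6+2tu^7$. Thus $G_2=R(-5)\oplus R(-6)^3$ and $G_3=R(-7)^2$, in agreement with the table in [BRST, §4.2].

## 3. The hypotheses

We verify that the theorem contains both results of [BRST] quoted in Section 1.

**Generic hyperplane arrangements are transversal.** If $m>n$ and any $n$ of the linear forms are independent, then at most $n-1$ of them vanish at a nonzero point, and those are independent.

**It suffices to test subfamilies of at most $n$ forms.** If $f_i(p)=0$, then $df_i(p)$ annihilates the vector $p$, by Euler's formula. So the relevant differentials at $p\neq0$ lie in a space of dimension $n-1$. If they are dependent, then some set of at most $n$ of them is dependent.

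The property of general forms used in [BRST, Propositions 3.3 and 3.5] is that each subfamily of at most $n$ forms, together with its maximal Jacobian minors, generates an ideal of height $n$. By the preceding paragraph, this is exactly transversality.

**General forms are transversal.** Here $K$ is infinite, as in [BRST]. Work over $\overline K$, and consider $\ell$ forms $g_1,\dots,g_\ell$ of fixed positive degrees. Fix a point $p$ with $p_1=1$ and a point $\lambda\in\mathbb P^{\ell-1}$. The equations
$$g_i(p)=0\quad(1\le i\le\ell),\qquad\sum_i\lambda_i\frac{\partial g_i}{\partial x_j}(p)=0\quad(2\le j\le n)$$
are $\ell+n-1$ independent linear conditions on the coefficients. Indeed, the value and these $n-1$ derivatives of each $g_i$ at $p$ can be prescribed freely.

The pairs $(p,\lambda)$ form a variety of dimension $\ell+n-2$. So the tuples that satisfy the equations for some $(p,\lambda)$ lie in a proper closed subset of the coefficient space. Taking the union over the $n$ coordinate charts and over all subfamilies, we find that the non-transversal families lie in a proper closed subset. As $K$ is infinite, its $K$-points form a proper closed subset of the coefficient space over $K$.

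**The characteristic.** The condition $D\ne0$ in $K$ was used only in Step 3. It is also required in [BRST], in Theorem 2.4 and in the proof of Lemma 3.4. It cannot be dropped: in characteristic $2$, the smooth conic $F=x^2+yz$ has $J_F=(y,z)$, so $K[x,y,z]/J_F$ has depth $1$.

## References

[AD] T. Abe, G. Denham, *Deletion-restriction for logarithmic forms on multiarrangements*, arXiv:2203.04816.

[AS] J. F. Andrade, A. Simis, *A complex that resolves the ideal of minors having $n-1$ columns in common*, Proc. Amer. Math. Soc. 81 (1981), 217–219.

[An] E. Angelini, *Logarithmic bundles of hypersurface arrangements in $\mathbf P^n$*, arXiv:1304.5709.

[BRST] R. Burity, Z. Ramos, A. Simis, Ş. O. Tohăneanu, *Rose–Terao–Yuzvinsky theorem for reduced forms*, J. Algebra (2025). Numbering follows the arXiv version of 2024.

[BST] R. Burity, A. Simis, Ş. O. Tohăneanu, *On the Jacobian ideal of an almost generic hyperplane arrangement*, Proc. Amer. Math. Soc. 150 (2022), 4259–4276.

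[DS] A. Dimca, G. Sticlaru, *A minimal resolution for the Jacobian ideal of a generic curve arrangement*, arXiv:2508.04439.

[EV] H. Esnault, E. Viehweg, *Lectures on Vanishing Theorems*, DMV Seminar 20, Birkhäuser, 1992.

[KSSW] T. Kahle, H. Schenck, B. Sturmfels, M. Wiesmann, *The likelihood correspondence*, arXiv:2503.02536.

[OT] P. Orlik, H. Terao, *Arrangements of Hyperplanes*, Springer, 1992.

[PS] C. Peskine, L. Szpiro, *Dimension projective finie et cohomologie locale*, Publ. Math. IHÉS 42 (1973), 47–119.

[RT] L. Rose, H. Terao, *A free resolution of the module of logarithmic forms of a generic arrangement*, J. Algebra 136 (1991), 376–400.

[S] K. Saito, *Theory of logarithmic differential forms and logarithmic vector fields*, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 27 (1980), 265–291.

[Y] S. Yuzvinsky, *A free resolution of the module of derivations for generic arrangements*, J. Algebra 136 (1991), 432–438.
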